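\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[A short proof of the functional Zhang inequality]{A short proof of the functional Zhang inequality and its equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso-Guti\'errez, Bernu\'es and Gonz\'alez Merino extended Zhang's projection inequality to log-concave functions and showed that the extremal functions are exponentials of gauges of simplices. We give a short proof of their full theorem. The extremal functions are found from a tail estimate and an integration by parts, with no use of the equality conditions in the Brunn-Minkowski or Pr\'ekopa-Leindler inequalities.
\end{abstract}
\maketitle

\section{Introduction}

Let $K\subseteq\R^n$ be a convex body, that is, a compact convex set with interior points. The volumes of its orthogonal projections onto hyperplanes define a norm,
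$$
\Vert x\Vert_{\Pi^*(K)}:=|x||P_{x^\perp}K|,
$$
whose unit ball $\Pi^*(K)$ is the \textit{polar projection body} of $K$. We write $|\cdot|$ for the length of a vector and for the volume of a set in the relevant dimension. If $0\in K$, the \textit{gauge} of $K$ is $\Vert x\Vert_K:=\inf\{t>0: x\in tK\}\in[0,\infty]$. Petty \cite{P} showed that ellipsoids maximize $|K|^{n-1}|\Pi^*(K)|$, and Zhang \cite{Z} found the sharp lower bound
\begin{equation}\label{eq:Zhang}
|K|^{n-1}|\Pi^*(K)|\geq n^{-n}\binom{2n}{n},
\end{equation}
which is attained exactly by simplices.

A function $f:\R^n\to[0,\infty)$ is \textit{log-concave} if $-\log f$ is convex. Let $\mathcal F(\R^n)$ be the class of log-concave functions with $0<\int f<\infty$. The \textit{polar projection body} $\Pi^*(f)$ of such a function (see \cite{AGJV}) is the unit ball of the norm
$$
\Vert x\Vert_{\Pi^*(f)}:=2|x|\int_{x^\perp}\sup_{s\in\R}f(y+sx)\,dy.
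$$
None of the integrals that we consider depends on the values of $f$ on the boundary of its support. As usual, we choose these values so that $f$ is upper semicontinuous; then $f$ attains its maximum.

Our purpose is to give a short proof of the following theorem of Alonso-Guti\'errez, Bernu\'es and Gonz\'alez Merino \cite{ABG}.

\begin{thm}\label{thm:main}
Every $f\in\mathcal F(\R^n)$ satisfies
\begin{equation}\label{eq:main}
\int_{\R^n}\int_{\R^n}\min\{f(x),f(y)\}\,dy\,dx\leq 2^nn!\,\Vert f\Vert_1^{n+1}|\Pi^*(f)|.
\end{equation}
If $x_0$ is a point where $f$ attains its maximum, then equality holds if and only if $f(x)=\Vert f\Vert_\infty e^{-\Vert x-x_0\Vert_\Delta}$ for an $n$-dimensional simplex $\Delta$ with $0\in\Delta$.
\end{thm}

\begin{rmk}
The 2018 arXiv text of \cite{ABG} has an additional factor $\Vert f\Vert_\infty$ on the right of \eqref{eq:main}. The two statements agree when $\Vert f\Vert_\infty=1$. The factor is a misprint, since both sides of \eqref{eq:main} are already homogeneous of degree one in $f$. The inequality proved in \cite{ABG}, and restated by its authors in \cite[Theorem 1.2]{ABG2}, is \eqref{eq:main}.
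\end{rmk}

\begin{rmk}
As observed in \cite{ABG}, the choice $f=e^{-\Vert\cdot\Vert_K}$ turns \eqref{eq:main} into \eqref{eq:Zhang}. We use neither \eqref{eq:Zhang} nor its equality case.
\end{rmk}

The earlier proofs are built on the \textit{covariogram} $g$ of $f$, introduced in \cite{ABG}. There the inequality comes from comparing the level sets of $g$ with one of Ball's bodies. It was later deduced from a Berwald-type inequality \cite{ABG2} and from a discrete analogue \cite{AS}. The most direct proof known to us is due to Langharst, Mar\'in Sola and Ulivelli \cite{LMU}, who also obtain a higher-order version with its equality cases. They express the radial derivative of $g$ through the asymmetric LYZ body of $f$, whose construction uses a coarea formula and Minkowski's existence theorem. Our proof of the inequality follows their idea of differentiating $g$ at the origin, but obtains the derivative straight from the definition of $\Pi^*(f)$. For convex bodies this derivative is due to Matheron \cite{M}, and its use to bound the covariogram can be found in \cite{S} and \cite{LRZ}.

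The main simplification, and the new part of this note, concerns the equality cases. As shown in \cite{ABG}, equality forces $\log g$ to be affine on rays from the origin, and this is a case of equality in the Pr\'ekopa-Leindler inequality. In \cite[Lemma 4.2]{ABG} it is analyzed over several pages, by means of the equality conditions in the Brunn-Minkowski inequality, before the Rogers-Shephard theorem can be applied. We need no such analysis, nor Dubuc's description \cite{D} of the Pr\'ekopa-Leindler extremals. We look only at how fast $g$ decays at infinity. Together with the Rogers-Shephard theorem, this reduces the problem to an elementary inequality for one concave function of one variable.

Section \ref{sec:prelim} fixes the notation and states the three classical results on which the proof rests. The inequality is proved in Section \ref{sec:ineq}, and the extremal functions are determined in Section \ref{sec:eq}.

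\section{Notation and preliminaries}\label{sec:prelim}

We use the following theorems, in which $K,K'\subseteq\R^n$ are convex bodies.
\begin{itemize}
\item \textit{Pr\'ekopa's theorem} \cite{Pr}. If $F$ is log-concave on $\R^n\times\R^n$ and the integrals $\int_{\R^n}F(x,y)\,dy$ are finite, then they define a log-concave function of $x$.
\item \textit{The Brunn-Minkowski inequality} \cite[Theorem 1.2.1]{BGVV}. We have $|K+K'|^{1/n}\geq|K|^{1/n}+|K'|^{1/n}$.
\item \textit{The Rogers-Shephard theorem} \cite{RS}. We have $|K-K|\leq\binom{2n}{n}|K|$, with equality if and only if $K$ is a simplex.
\end{itemize}

Both sides of \eqref{eq:main} are invariant under translations of $f$ and homogeneous of degree one. We therefore fix $f\in\mathcal F(\R^n)$ with $f(0)=\Vert f\Vert_\infty=1$ and take $x_0=0$. Put
$$
K_t:=\{x\in\R^n: f(x)\geq e^{-t}\}\quad(t>0),\qquad L:=2\Vert f\Vert_1\Pi^*(f).
$$
Log-concavity and $f(0)=1$ give, for $0<t\leq s$ and $0\leq\lambda\leq1$,
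\begin{equation}\label{eq:levels}
(1-\lambda)K_t+\lambda K_s\subseteq K_{(1-\lambda)t+\lambda s},
\qquad 0\in K_t\subseteq K_s\subseteq\frac st K_t.
\end{equation}
The sets $K_t$ are closed and convex, and have finite volume. One of them has positive volume, hence all do by \eqref{eq:levels}. Thus they are convex bodies.

The covariogram of $f$ is
$$
g(x):=\int_{\R^n}\min\{f(y),f(y-x)\}\,dy.
$$
Its basic properties appear in \cite[Section 2]{ABG}; we include their proof.

\begin{lemma}\label{lem:g}
The function $g$ is continuous and log-concave, and $g(0)=\Vert f\Vert_1$. For every $x\in\R^n$ and every unit vector $u$,
\begin{gather}
g(x)=\int_0^\infty e^{-t}|K_t\cap(x+K_t)|\,dt,\qquad
g(0)\Vert u\Vert_L=\int_0^\infty e^{-t}|P_{u^\perp}K_t|\,dt,\label{eq:layer}\\
\int_{\R^n}g(x)\,dx=\int_{\R^n}\int_{\R^n}\min\{f(x),f(y)\}\,dy\,dx=\int_0^\infty e^{-t}|K_t|^2\,dt.\label{eq:mass}
\end{gather}
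\end{lemma}

\begin{proof}
Continuity follows from the continuity of translations in $L^1$. A minimum of log-concave functions is log-concave, so Pr\'ekopa's theorem applies to $g$. The identities follow from Fubini's theorem, because
$$
\min\{f(x),f(y)\}=\int_0^\infty e^{-t}\chi_{K_t}(x)\chi_{K_t}(y)\,dt
$$
and, for $y\in u^\perp$, $\sup_s f(y+su)=\int_0^\infty e^{-t}\chi_{P_{u^\perp}K_t}(y)\,dt$.
\end{proof}

\section{Proof of the inequality in Theorem \ref{thm:main}}\label{sec:ineq}

On each ray from the origin we bound $\log g$ by its tangent at $0$.

\begin{lemma}\label{lem:tangent}
For every unit vector $u$, the right derivative of $r\mapsto\log g(ru)$ at $0$ is $-\Vert u\Vert_L$. Consequently, $g(x)\leq g(0)e^{-\Vert x\Vert_L}$ for all $x\in\R^n$.
\end{lemma}

\begin{proof}
For $y\in P_{u^\perp}K_t$, let $\ell_t(y)$ be the length of the chord $K_t\cap(y+\R u)$, which is positive for almost every such $y$. An interval of length $\ell$ loses length $\min\{\ell,r\}$ when intersected with its translate by $r>0$. Hence, by \eqref{eq:layer},
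$$
\frac{g(0)-g(ru)}{r}=\int_0^\infty e^{-t}\int_{P_{u^\perp}K_t}\min\left\{\frac{\ell_t(y)}{r},1\right\}dy\,dt.
$$
As $r\downarrow0$, this tends to $\int_0^\infty e^{-t}|P_{u^\perp}K_t|\,dt=g(0)\Vert u\Vert_L$ by monotone convergence. This proves the first assertion. The second follows from the concavity of $\log g$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:main}]
Since $\int_{\R^n}e^{-\Vert x\Vert_L}dx=\int_0^\infty e^{-t}|tL|\,dt=n!|L|$, Lemma \ref{lem:tangent} gives
\begin{equation}\label{eq:integrated}
\int_{\R^n}g(x)\,dx\leq n!\,|L|\,g(0)=2^nn!\,\Vert f\Vert_1^{n+1}|\Pi^*(f)|.
\end{equation}
By \eqref{eq:mass}, this is \eqref{eq:main}.
\end{proof}

\section{Characterization of the equality in Theorem \ref{thm:main}}\label{sec:eq}

We obtained \eqref{eq:integrated} by integrating an inequality between continuous functions. So equality in \eqref{eq:main} is equivalent to
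\begin{equation}\label{eq:exp}
g(x)=g(0)e^{-\Vert x\Vert_L}\quad\text{for all }x\in\R^n.
\end{equation}
The first lemma says that $g$ can decay this slowly only if the level sets of $f$ are large.

\begin{lemma}\label{lem:tail}
If \eqref{eq:exp} holds, then $tL\subseteq K_t-K_t$ for every $t>0$.
\end{lemma}

\begin{proof}
Let $x\notin K_t-K_t$ and $r\geq1$. For $s\leq rt$, \eqref{eq:levels} gives $K_s\subseteq K_{rt}\subseteq rK_t$, so $K_s\cap(rx+K_s)$ is empty. For $s>rt$ it gives $|K_s|\leq(s/t)^n|K_t|$. Therefore, by \eqref{eq:layer},
$$
g(0)e^{-r\Vert x\Vert_L}=g(rx)\leq\frac{|K_t|}{t^n}\int_{rt}^\infty s^ne^{-s}\,ds=O(r^ne^{-rt})\qquad(r\to\infty),
$$
which forces $\Vert x\Vert_L\geq t$. Thus the closed set $K_t-K_t$ contains the interior of $tL$, and hence $tL$.
\end{proof}

The second lemma will turn this information into an inequality opposite to \eqref{eq:integrated}.

\begin{lemma}\label{lem:1d}
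Let $\kappa>0$, and let $\phi:(0,\infty)\to\R$ be concave with $\phi(t)\geq\kappa t$ for all $t$. Then
$$
\int_0^\infty e^{-t}\phi(t)^{2n}\,dt\geq\frac{(2n)!}{n!}\,\kappa^n\int_0^\infty e^{-t}\phi(t)^n\,dt,
$$
and equality implies $\phi(t)=\kappa t$ for all $t$.
\end{lemma}

\begin{proof}
Being concave, $\phi$ is locally absolutely continuous and grows at most linearly. Each of its tangent lines lies above $\kappa t$ on $(0,\infty)$, so $\phi'\geq\kappa$ almost everywhere. In particular $\phi$ is increasing and has a limit $\phi(0^+)\geq0$. Put $I_k=\int_0^\infty e^{-t}\phi(t)^k\,dt<\infty$. For $k\geq1$, integration by parts gives
$$
I_k=\phi(0^+)^k+k\int_0^\infty e^{-t}\phi(t)^{k-1}\phi'(t)\,dt\geq k\kappa I_{k-1}.
$$
Applying this for $k=2n,\dots,n+1$ proves the inequality. If equality holds, it holds in the step $k=2n$. Then $\phi(0^+)=0$ and $\phi'=\kappa$ almost everywhere, so $\phi(t)=\kappa t$.
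\end{proof}

\begin{proof}[Proof of the equality cases in Theorem \ref{thm:main}]
Assume that equality holds in \eqref{eq:main}, and define $\phi(t)>0$ and $\kappa>0$ by
$$
\phi(t)^n=|K_t|,\qquad\kappa^n=\binom{2n}{n}^{-1}|L|.
$$
By \eqref{eq:levels} and the Brunn-Minkowski inequality, $\phi$ is concave. By Lemma \ref{lem:tail} and the Rogers-Shephard inequality,
\begin{equation}\label{eq:squeeze}
(\kappa t)^n\leq\binom{2n}{n}^{-1}|K_t-K_t|\leq|K_t|=\phi(t)^n.
\end{equation}
So $\phi$ satisfies the hypotheses of Lemma \ref{lem:1d}. By \eqref{eq:layer} and \eqref{eq:mass}, equality in \eqref{eq:integrated} reads
$$
\int_0^\infty e^{-t}\phi(t)^{2n}\,dt=n!\,|L|\,g(0)=\frac{(2n)!}{n!}\,\kappa^n\int_0^\infty e^{-t}\phi(t)^n\,dt,
$$
and the lemma yields $\phi(t)=\kappa t$. Both inequalities in \eqref{eq:squeeze} are then equalities, so $\Delta:=K_1$ is a simplex, and it contains $0$. The convex bodies $K_t/t$ are nested by \eqref{eq:levels} and all have volume $\kappa^n$, so they coincide. Hence $K_t=t\Delta$ for all $t>0$, that is, $f=e^{-\Vert\cdot\Vert_\Delta}$.

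Conversely, let $f=e^{-\Vert\cdot\Vert_\Delta}$ for an $n$-dimensional simplex $\Delta$ containing $0$, so that $K_t=t\Delta$. Scaling its outer facet normals, we can write
$$
\Delta=\{y:\langle y,a_i\rangle\leq b_i,\ 0\leq i\leq n\},\qquad\sum_i a_i=0,\quad\sum_i b_i=1.
$$
The map $y\mapsto(\langle y,a_i\rangle)_{i=0}^n$ takes $\R^n$ onto the hyperplane of vectors with zero sum. Therefore a set $\{y:\langle y,a_i\rangle\leq d_i,\ 0\leq i\leq n\}$ is a translate of $(\sum_i d_i)\Delta$ if $\sum_i d_i\geq0$, and is empty otherwise. The set $t\Delta\cap(x+t\Delta)$ has this form with $d_i=tb_i+\min\{0,\langle x,a_i\rangle\}$. Here $\sum_i d_i=t-c(x)$, where $c(x)=\frac12\sum_i|\langle x,a_i\rangle|$. By \eqref{eq:layer},
$$
g(x)=|\Delta|\int_{c(x)}^\infty e^{-t}(t-c(x))^n\,dt=g(0)e^{-c(x)}.
$$
Since $c$ is positively homogeneous, the derivative computed in Lemma \ref{lem:tangent} shows that $c=\Vert\cdot\Vert_L$. Thus \eqref{eq:exp} holds, and \eqref{eq:main} is an equality.
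\end{proof}

\end{document}
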